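\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\fav}{\mathrm{Fav}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{The Optimal Supply for Stability of Service\\ under Time-of-Use Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller rents out a resource at prices that are fixed in advance, one for each time slot. Each job has a value, a window, and a length of at most $L$. Jobs are realized independently, arrive in adversarial order, and take the cheapest suitable block of slots on offer. Chawla, Devanur, Holroyd, Karlin, Martin and Sivan (STOC 2017) showed that $O(L^6\log(1/\eps)/\eps^3)$ units per slot suffice to serve each job at its favorite block with probability $1-\eps$ and to obtain a $1-2\eps$ fraction of the optimal welfare, however long the system runs.

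We obtain the same guarantees, at the same prices, from $O(\log(L/\eps)/\eps^2)$ units per slot. We also prove that this supply is optimal up to a constant factor, for every $L$ and all small $\eps$. Like the earlier mechanism, ours is truthful and sometimes withholds a block that is physically available. We show that at these prices withholding cannot be avoided, even when $L=2$.
\end{abstract}

\section{Introduction}

Computing capacity, charging stations and many other resources are rented by the hour. Their customers often need several consecutive hours but have some freedom about which ones, so a supplier can steer them toward quiet periods by publishing a price for each hour. Such prices can only be matched to average demand. When an hour sells out, its customers move to their second choices, where they may crowd out others. This paper determines, up to a constant factor, how much supply is needed to keep these cascades from harming welfare.

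\paragraph{Time-of-use pricing for long jobs.}
We work in the model of Chawla et al.~\cite{CDH}. Every time slot has at least $B$ units of a resource. A job needs one unit for up to $L$ consecutive slots inside its window. Potential jobs are realized independently with known probabilities, and an adversary who sees the realized jobs chooses their order. The seller posts prices under which the expected demand for each slot is at most a $1-\eps$ fraction of its supply. The main theorem of \cite{CDH} says that each job that can afford its favorite block receives it with probability $1-\eps$, and that a $1-2\eps$ fraction of the optimal welfare is achieved, provided that
\[
B\ge c\,\frac{\log(1/\eps)}{\eps^2}\quad\text{when }L=1,
\qquad
B\ge c\,\frac{L^6\log(1/\eps)}{\eps^3}\quad\text{in general.}
\]
To our knowledge, no better bound independent of the time horizon has been proved since.

Our main theorem reaches the same conclusions whenever
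\[
B\ge c\,\frac{\log(L/\eps)}{\eps^2}.
\]
The dependence on $L$ drops from polynomial to logarithmic, and the dependence on $\eps$ becomes that of a single slot. In particular, jobs of length up to $\mathrm{poly}(1/\eps)$ need only a constant factor more supply than unit jobs.

\paragraph{Key ideas in the proof.}
A displaced unit job takes the place of at most one other job. A displaced job of length $l$ can take the places of $l$ others, so an overload can grow as it travels. Chawla et al.\ prevent this by giving a separate quota to each of the roughly $L^2$ blocks through a slot. Every quota needs its own safety margin, which leads to a polynomial in $L$.

We let all blocks share one margin and control the growth directly. In each segment of time we maintain two kinds of inequality. First, the jobs admitted from elsewhere use little more capacity, slot by slot, than was vacated by the jobs turned away. Second, the number turned away exceeds the number admitted by very little. We have to decide whether to offer a block before knowing which kind of job will ask for it. However, admitting an outsider to a block and turning away a regular customer of that block move the inequalities in opposite directions. One of the two therefore does not increase an exponential potential, and we open or close the block so that only that one can happen. There are $O(L)$ inequalities, so the additive error is $O(\log(2L)/\eps)$. The device is in the spirit of Blackwell's approachability theorem~\cite{Bla} and of the exponential admission costs of Awerbuch, Azar and Plotkin~\cite{AAP}.

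With a small additional reserve, every segment that takes part in a cascade absorbs $\Omega(\eps B)$ more jobs than it displaces. A cascade through $m$ segments must then be fed by $\Omega(m\eps B)$ jobs in excess of the forecast. This is unlikely enough for a union bound over all possible cascades.

\paragraph{Lower bounds.}
Both parts of the supply requirement are necessary. Every online algorithm, truthful or not, needs $\Omega(\log L/\eps^2)$ units when $L$ is large. Every time-of-use mechanism needs $\Omega(\log(1/\eps)/\eps^2)$ units, however it opens and closes blocks. We also show that plain first-come first-served allocation at the prices of \cite{CDH} can lose a constant fraction of the welfare for arbitrarily large $B$, as soon as $L=2$.

\paragraph{Mechanism design for temporal resources.}
Our mechanism never changes its prices, settles each job's allocation and payment on arrival, and is truthful in value, length and window. It differs from that of \cite{CDH} in how it withholds blocks and in how it breaks ties after a job's first choice. Their quotas depend only on sales. Our rule also uses the first choices of earlier jobs, and it may reopen a block that it has closed.

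Chawla, Miller and Teng~\cite{CMT} obtained a constant approximation from supply $\Omega(\log L)$ by pricing bundles, for buyers with arbitrary values over intervals. They asked whether their tradeoff continues to a ratio of $1+\eps$. Our results give the tight tradeoff in that regime for jobs with windows, using time-of-use mechanisms.

\paragraph{Connections to queueing theory.}
Suppose that there are $B$ servers, all prices are zero, and each job first asks to start as early as it can. Let $\delta\le1/2$ and $B\ge 4c\ln(L/\delta)$. If the expected load is at most $B-\sqrt{cB\ln(L/\delta)}$ at all times, our theorem shows that each job starts without delay with probability at least $1-\delta$. This is square-root staffing with a logarithmic dependence on $L$, and it does not require stationary demand. It concerns our admission rule, so it does not settle the question about first-come first-served queues raised in \cite{CDH}.

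\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} gives the model and the main results. Section~\ref{sec:local} develops two tools that operate on a short segment of time. Section~\ref{sec:global} builds the mechanism from them and proves the upper bound. Section~\ref{sec:lower} contains the lower bounds. Further related work is in Appendix~\ref{app:related}, and the remaining appendices contain the deferred proofs.

\section{Preliminaries and Main Results}
\label{sec:prelims}

\paragraph{Temporal resource allocation.}
Slot $t\in\{1,2,\dots\}$ has capacity $B_t$, and $B=\min_tB_t$. There is a finite set $J$ of potential jobs. None of our bounds depends on $|J|$ or on the horizon. Job $j$ obtains value $v_j$ if it receives $l_j\le L$ consecutive slots within $[s_j,d_j]$, so its possible starting times are $W_j=[s_j,d_j-l_j+1]$. Its utility is the value obtained minus the payment. Job $j$ is realized with probability $q_j$, independently of the others. An adversary orders the realized jobs, and each must be served or rejected irrevocably when it arrives. We write $\opt$ for the expected welfare of the best feasible allocation in hindsight.

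\paragraph{Time-of-use pricing.}
A \emph{block} is an interval of at most $L$ slots. Given prices $p_t\ge0$, the price of a block $I$ is $p(I)=\sum_{t\in I}p_t$. Let $I_{j,s}=[s,s+l_j-1]$. The set $\fav_j$ of \emph{favorite} starts consists of the $s\in W_j$ that minimize $p(I_{j,s})$ if this minimum is at most $v_j$, and is empty otherwise. We use the following result.

\begin{lemma}\label{lem:lp}
{\bf (Fractional assignment lemma \cite[Lemma 2.1]{CDH})}
For every instance and every $\eps\in(0,1/2]$ there are prices $p_t\ge0$ and numbers $X_{j,s}\ge0$, vanishing for $s\notin\fav_j$, such that:
\begin{enumerate}
\item $\sum_sX_{j,s}\le1$ for every $j$, with equality if $p(I_{j,s})<v_j$ for some $s\in W_j$;
\item $\sum_{j,s:\,t\in I_{j,s}}q_jX_{j,s}\le(1-\eps)B_t$ for every $t$;
\item $\sum_{j,s}v_jq_jX_{j,s}\ge(1-\eps)\opt$.
\end{enumerate}
\end{lemma}

The prices come from the linear program that maximizes $\sum v_jq_jX_{j,s}$ subject to $\sum_{s\in W_j}X_{j,s}\le1$ and the inequalities in item 2. They are optimal dual variables for those inequalities, and we call them the \emph{LP prices}.

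A \emph{time-of-use mechanism} fixes its prices at the outset. Before each arrival it declares some blocks \emph{open} and the rest \emph{closed}. This decision may depend on earlier arrivals and on the mechanism's coins, but not on the job about to arrive. An open block must have a unit of capacity left in each of its slots. The arriving job is offered a cheapest open block $I_{j,s}$ with $s\in W_j$, if there is one. It buys the block if the price is below $v_j$, and declines if the price is above $v_j$. As in \cite{CDH}, the mechanism breaks ties, including the tie at price $v_j$.

\paragraph{The allocation process.}
Our mechanism breaks ties as follows. A realized job $j$ draws a start $y_j$, equal to $s$ with probability $X_{j,s}$. We call $I_{j,y_j}$ its \emph{request}. With probability $1-\sum_sX_{j,s}$ the job makes no request and leaves, which can happen only if no block gives it positive utility. A job with a request lists the blocks $I_{j,s}$ with $s\in W_j$ and price at most $v_j$. It sorts them by price, then by $|s-y_j|$, then by $s$, and takes the first open one. The request is at the head of this list.\footnote{The rule needs only the job's report. Averaging $X_{j,\cdot}$ with weights $q_j$ over jobs with identical parameters preserves Lemma~\ref{lem:lp}. A report that matches no potential job requests its earliest favorite start, if it has one.} For the upper bound, the adversary may see all the $y_j$ in advance.

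\begin{theorem}\label{thm:main}
{\bf (Stability of service with logarithmic supply)}
There is a universal constant $c$ with the following property. Let $\eps\in(0,1/2]$, let $(p,X)$ be as in Lemma~\ref{lem:lp}, and suppose that $B\ge c\ln(2L)/\eps^2$. Then there is a truthful time-of-use mechanism with prices $p$ under which every job, conditioned on its request, is served at that request with probability at least $1-e^{-\eps^2B/1000}$. In particular, if
\[
B\ge c\,\frac{\ln(L/\eps)}{\eps^2},
\]
then every arriving job whose value exceeds the price of its favorite blocks receives one of them with probability at least $1-\eps$, and the expected welfare is at least $(1-2\eps)\opt$.
\end{theorem}

Item 3 of Lemma~\ref{lem:lp} is used only for the welfare bound, so the theorem also covers the queueing example of the introduction. The next two results show that the supply cannot be reduced and that the withholding of blocks cannot be dropped.

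\begin{theorem}\label{thm:lower}
{\bf (Optimality of the supply)}
There are constants $c_0,\eps_0>0$ with the following property. For all $L\ge1$ and $\eps\in(0,\eps_0]$ there is an instance with lengths at most $L$, and with all capacities equal to some $B\ge c_0\ln(L/\eps)/\eps^2$, on which every time-of-use mechanism has expected welfare less than $(1-2\eps)\opt$. The mechanism may use any prices and may be randomized. If $L\ge1/\eps$, the conclusion holds for every online algorithm.
\end{theorem}

\begin{theorem}\label{thm:fcfs}
{\bf (Instability without withholding)}
Let $\eps\in(0,1/100]$ and let $B$ be any positive multiple of $20$. There is an instance with $L=2$ and all capacities equal to $B$ on which the following holds. If the LP prices are posted and every block with remaining capacity is open, then the expected welfare is at most $0.97\,\opt$ under every tie-breaking rule.
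\end{theorem}

\section{Stability of service within a segment}
\label{sec:local}

Let $\Lambda$ be the least power of two with $\Lambda\ge L$. Divide time into \emph{segments} $G_i=[i\Lambda+1,(i+1)\Lambda]$ for $i\ge0$, so that a block meets one segment or two consecutive ones. Set
\[
\gamma=\frac{\eps}{12},\qquad k=\log_2\Lambda+2,\qquad r=\Big\lceil\frac9\gamma\Big\rceil,\qquad R=\Big\lfloor\frac{\eps B}{10}\Big\rfloor .
\]
We assume that $B\ge c\ln(2L)/\eps^2$. For a large enough constant $c$ this gives
\begin{equation}\label{eq:R}
R\ge4k(r+1)\qquad\text{and}\qquad R\ge\frac{2\ln(4\Lambda)}{\gamma},
\end{equation}
because both right-hand sides are $O(\ln(2L)/\eps)$.

We need two tools. The first identifies, online, the requests that fit the forecast. The second decides when their capacity may go to other jobs.

\subsection*{Part 1: Issuing tickets}

We give \emph{tickets} to a set of requests that could all be served together with room to spare. Issuing tickets until some slot is nearly full would not be good enough, since one extra long job could then deprive $L$ short jobs of theirs. We therefore group requests by scale.

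Let $\mathcal T_i$ be the binary tree obtained by repeatedly halving $G_i\cup G_{i+1}$ down to single slots. It has $k$ levels. Nodes of different trees are regarded as distinct. A block that starts in $G_i$ \emph{belongs} to the smallest node of $\mathcal T_i$ that contains it. All blocks belonging to a node $u$ contain a common slot $c_u$, namely the last slot of the left half of $u$, or the only slot of $u$ if $u$ is a leaf.

Let $\xi_{j,s}$ be the indicator that $j$ is realized and $y_j=s$, and let $\xi=(\xi_{j,s})$. Let $A_u(t)$ be the number of requests that belong to $u$ and contain $t$, and put $\mu_u(t)=\E A_u(t)$. Lemma~\ref{lem:lp} gives $\sum_u\mu_u(t)\le(1-\eps)B_t$.

Every node starts with $r$ \emph{spare} tickets. A request $I$ that belongs to $u$ is treated as follows.
\begin{itemize}
\item It gets an \emph{ordinary} ticket if every $t\in I$ lies in fewer than $(1+\gamma)\mu_u(t)$ of the earlier requests that belong to $u$ and hold ordinary tickets.
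\item Otherwise it walks from $u$ toward the root and takes the first spare ticket it finds. If there is none, it is \emph{unticketed}.
\end{itemize}
Tickets depend only on the sequence of requests, and not on where jobs are served.

\begin{lemma}\label{lem:tickets}
{\bf (Ticket lemma)}
\begin{enumerate}
\item[(a)] For any sequence of requests and any slot $t$, at most $(1+\gamma)(1-\eps)B_t+2k(r+1)$ ticketed requests contain $t$.
\item[(b)] There are nondecreasing functions $Y_i$ of $\xi$ such that, in whatever order the requests arrive, at most $Y_i(\xi)$ unticketed requests start in $G_i$. For every finite set $S$ of indices,
\[
\E\exp\Big(\frac\gamma4\sum_{i\in S}Y_i(\xi)\Big)\le2^{|S|}.
\]
\end{enumerate}
\end{lemma}

The proof, in Appendix~\ref{app:local}, follows the induction over a tree in \cite[Lemma 3.2]{CDH}. What matters for us is that $O(1/\eps)$ spare tickets per node suffice, with no logarithmic factor.

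\subsection*{Part 2: Exchanging capacity}

A \emph{ledger} on a finite set $V$ of slots holds a weight $\phi_t$ for each $t\in V$ and a threshold $\psi$, all initially $1$. It \emph{vetoes} a block $I\subseteq V$ if
\[
\phi(I):=\sum_{t\in I}\phi_t>\psi .
\]
Let $\alpha=\gamma/(1-\gamma)$. The ledger records two kinds of event.
\begin{itemize}
\item A \emph{guest} on a block $I$ that it does not veto. This multiplies $\phi_t$ by $1+\gamma$ for each $t\in I$, and multiplies $\psi$ by $1-\gamma$.
\item A \emph{displacement} from a block $I$ that it vetoes. This multiplies $\phi_t$ by $1-\alpha$ for each $t\in I$, and multiplies $\psi$ by $1+\alpha=1/(1-\gamma)$.
\end{itemize}
In one step the ledger records a guest, a displacement, or one of each. Vetoes are always judged by the values held before the step.

\begin{lemma}\label{lem:exchange}
{\bf (Exchange lemma)}
After any sequence of steps, let $F$ and $D$ be the numbers of guests and displacements recorded. Let $F(t)$ and $D(t)$ count those whose block contains $t$. With $\sigma=\ln(|V|+1)/\gamma$,
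\[
D\le F+\sigma\qquad\text{and}\qquad F(t)\le(1+4\gamma)D(t)+2\sigma\quad\text{for all }t\in V.
\]
\end{lemma}

\begin{proof}
Consider $\Phi=\psi+\sum_{t\in V}\phi_t$. A guest changes $\Phi$ by $\gamma(\phi(I)-\psi)\le0$, and a displacement changes it by $\alpha(\psi-\phi(I))<0$. When both occur in one step, a coordinate affected by both is multiplied by $(1+a)(1-b)\le1+a-b$ for some $a,b>0$. The total change is then at most the sum of the two separate changes. So $\Phi$ never increases. All coordinates are positive, and hence each is at most $|V|+1=e^{\gamma\sigma}$.

Since $\psi=(1-\gamma)^{F-D}$ and $-\ln(1-\gamma)\ge\gamma$, we get $D-F\le\sigma$. Next, $\phi_t=(1+\gamma)^{F(t)}(1-\alpha)^{D(t)}$. Using $\ln(1+\gamma)\ge\gamma/(1+\gamma)$ and $-\ln(1-\alpha)\le\alpha/(1-\alpha)=\gamma/(1-2\gamma)$, we get
\[
F(t)\le\frac{1+\gamma}{1-2\gamma}\,D(t)+(1+\gamma)\sigma\le(1+4\gamma)D(t)+2\sigma,
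\]
where the last step uses $\gamma\le1/8$.
\end{proof}

\section{Stability of service over an arbitrary horizon}
\label{sec:global}

\paragraph{The mechanism.}
Segment $G_i$ keeps a ledger on $G_{i-1}\cup G_i\cup G_{i+1}$, where $G_{-1}=\emptyset$. This set contains every block that meets $G_i$. By \eqref{eq:R}, Lemma~\ref{lem:exchange} applies to each ledger with $\sigma\le R/2$.

A segment is \emph{cold} until $R$ guests have been charged to it under rule 4 below, and is \emph{hot} from then on. A block is closed exactly when it meets a hot segment whose ledger vetoes it. When a job with a request arrives, the mechanism does the following. The words open, closed, hot and veto refer to the state just before the arrival.
\begin{enumerate}
\item The job is served at the first open block on its list, if there is one.
\item Its request, whether open or closed, goes through the ticket rule.
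\item If the request is ticketed and closed, the job is \emph{displaced}. The displacement is charged to the leftmost hot segment that meets and vetoes the request, and is recorded in that segment's ledger.
\item If the job is served and is either unticketed or displaced, it is a \emph{guest} on the block it receives. The guest is charged to the segment in which that block starts. If the segment is hot, the guest is also recorded in its ledger.
\end{enumerate}
A guest's block is open, so each of these records is a legal step for the ledger concerned.

\paragraph{Feasibility.}
The mechanism never consults the remaining capacity, so we must check that it cannot oversell.

\begin{lemma}\label{lem:feasible}
For every sequence of arrivals, with arbitrary requests, at most $B_t$ served jobs use slot $t$.
\end{lemma}

\begin{proof}
Let $T$ be the number of ticketed requests that contain $t$, and let $D\le T$ be the number of these whose jobs were displaced. Exactly $T-D$ served jobs that are not guests use $t$.

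A guest that uses $t$ is charged to the segment containing $t$ or to the preceding one. Each of these two segments has at most $R$ unrecorded guests. No displacement is recorded twice, so by Lemma~\ref{lem:exchange} the two ledgers together record at most $(1+4\gamma)D+2R$ guests that use $t$. The load at $t$ is therefore at most $(1+4\gamma)T+4R$. By Lemma~\ref{lem:tickets}(a) and \eqref{eq:R}, this is at most
\[
(1+4\gamma)(1+\gamma)(1-\eps)B_t+4k(r+1)+4R\le(1-\eps/2)B_t+5R\le B_t .
\]
Here we used $(1+4\gamma)(1+\gamma)\le1+6\gamma=1+\eps/2$.
\end{proof}

Any open block could be the next request, so the lemma shows that open blocks always have capacity left.

\paragraph{Network over segments.}
We adapt the parent pointers of \cite[Section 4]{CDH}. Given a block $I$, consider the other blocks of the same length whose price is at most $p(I)$. The nearest such block to the left and the nearest to the right, when they exist, are the \emph{parents} of $I$. Define a directed graph $\mathcal D$ on the segments, with an edge from $i'$ to $i$ if some block that meets $G_i$ has a parent that meets $G_{i'}$. At most $2\Lambda^2$ blocks meet a segment, each has at most two parents, and each parent meets at most two segments. So $\mathcal D$ has in-degree at most
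\[
\Delta=8\Lambda^2 .
\]
A \emph{cluster at $i_0$} is a finite set $S\ni i_0$ of segments such that every member has a path to $i_0$ in $\mathcal D$ that stays inside $S$. Let $S^+$ consist of the members of $S$ and the segments immediately before them in time, so that $|S^+|\le2|S|$.

\begin{lemma}\label{lem:cluster}
{\bf (Cascade lemma)}
If segment $i_0$ is hot at some moment, then there is a cluster $S$ at $i_0$ such that at least $R|S|/2$ of the unticketed requests made so far start in $S^+$.
\end{lemma}

The reason is that each hot segment has taken in at least $R/2$ more jobs than it has displaced, and only unticketed jobs can make up the difference. The proof is in Appendix~\ref{app:global}.

\paragraph{Bounding the probability of a cascade.}
There are at most $(e\Delta)^m$ clusters of size $m$ at $i_0$. To see this, search a cluster backward from $i_0$ in breadth-first order. For each member, write $\Delta$ bits that mark which of its in-neighbors are newly discovered members. The resulting string determines the cluster, and it has $m\Delta$ bits of which $m-1$ are ones. There are $\binom{m\Delta}{m-1}\le(e\Delta)^m$ such strings.

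Fix a job $j$ and condition on its request $I$. Let $\xi^{-j}$ be $\xi$ with the coordinates of $j$ set to zero. Its distribution is not affected by the conditioning. If $I$ is closed when $j$ arrives, then one of the at most two segments that meet $I$ is hot. All earlier requests come from jobs other than $j$. By Lemma~\ref{lem:cluster} and the monotonicity of the $Y_i$, some cluster $S$ at that segment satisfies
\begin{equation}\label{eq:witness}
\sum_{i\in S^+}Y_i(\xi^{-j})\ge\frac{R|S|}2 .
\end{equation}
This event does not depend on the arrival order. Since $Y_i(\xi^{-j})\le Y_i(\xi)$, Lemma~\ref{lem:tickets}(b) and Markov's inequality bound its probability, for a fixed $S$, by $(4e^{-\gamma R/8})^{|S|}$.

Put $x=4e\Delta\,e^{-\gamma R/8}$. We have $\gamma R/8\ge\eps^2B/960-1$ and $\Lambda<2L$. Since $\eps^2B\ge c\ln(2L)$, a large enough $c$ gives
\[
4x\le128e^2\Lambda^2e^{-\eps^2B/960}\le e^{-\eps^2B/1000}.
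\]
In particular $x\le1/2$. Summing over the two segments and all their clusters,
\[
\Pr[\,I\text{ is closed when }j\text{ arrives}\mid j\text{ requests }I\,]\le2\sum_{m\ge1}x^m\le4x\le e^{-\eps^2B/1000}.
\]
If $B\ge c\ln(L/\eps)/\eps^2$ and $c\ge1000$, this probability is at most $\eps$. The expected welfare is then at least
\[
(1-\eps)\sum_{j,s}v_jq_jX_{j,s}\ge(1-\eps)^2\opt\ge(1-2\eps)\opt .
\]

\paragraph{Truthfulness and payments.}
Every sub-block of an open block is open, because it meets no additional segment and has no greater weight in any ledger. The set of open blocks is fixed before a job reports, and whatever the job reports, it receives either nothing or an open block at its posted price. If that block is of use to job $j$, it contains a block $I_{j,s}$ with $s\in W_j$, which is open and no more expensive. A truthful report obtains the cheapest such block whenever that yields positive utility, and yields utility zero otherwise. So truthful reporting is a dominant strategy. This completes the proof of Theorem~\ref{thm:main}.

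\section{Limits to stability of service}
\label{sec:lower}

\paragraph{The dependence on the length.}
Suppose that demand is spread evenly over $h$ dyadic scales, with $m$ expected jobs per dyadic interval, and that short jobs arrive first. At each scale the loads on two neighboring intervals differ by about $\sqrt m$. An online algorithm must either reject jobs to level them, or leave a gap that no longer job can fill. It pays this cost at every scale and loses about $h\sqrt m$ units per slot. The offline optimum loses only about $\sqrt{hm}$.

\begin{lemma}\label{lem:online}
For all integers $h\ge64$ and $m\ge1$ there is an instance with lengths at most $2^h$, all capacities equal to $hm$, and a fixed arrival order, on which every randomized online algorithm has expected welfare at most $\big(1-\frac1{16\sqrt m}\big)\opt$.
\end{lemma}

\paragraph{The dependence on the accuracy.}
A single item sold at a fixed price until it runs out is known to need supply $\Omega(\log(1/\eps)/\eps^2)$~\cite{GK}. We need the same bound for a seller who may also suspend and resume sales.

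\begin{lemma}\label{lem:single}
For all sufficiently small $\eps$ there is an instance with a single slot, of capacity $\lfloor10^{-4}\ln(1/\eps)/\eps^2\rfloor$, on which every randomized time-of-use mechanism has expected welfare less than $(1-2\eps)\opt$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lower}. To deduce Theorem~\ref{thm:lower}, take $\eps_0\le2^{-64}$ small enough for Lemma~\ref{lem:single}. If $L<1/\eps$, then $\ln(L/\eps)\le2\ln(1/\eps)$ and that lemma suffices. If $L\ge1/\eps$, apply Lemma~\ref{lem:online} with $h=\lfloor\log_2L\rfloor$ and $m=\lfloor(40\eps)^{-2}\rfloor$. The relative loss is at least $2.5\eps$, and $hm=\Omega(\ln(L/\eps)/\eps^2)$.

\paragraph{The need to withhold blocks.}
The instance for Theorem~\ref{thm:fcfs} is periodic. In it, $B/2$ displaced jobs of length two push out nearly $B$ unit jobs, and these cause the long jobs of the next period to be displaced in turn. Such a cascade is very unlikely to start in any given period, but once started it never stops. The details are in Appendix~\ref{app:fcfs}.

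\appendix

\section{Related Work}
\label{app:related}

\paragraph{Posted prices with large supply.}
For one item with $B$ copies, the best fixed price loses a $\Theta(\sqrt{\log B/B})$ fraction of the welfare in the worst case~\cite{HKS,GK,CDL}. For $H$ items, a union bound shows that LP prices are nearly optimal once $B=\Omega(\log(H/\eps)/\eps^2)$; see \cite{CDHW,Hua}, and \cite{TW} for learning such prices. In our setting $H$ is the horizon, and the difficulty is to remove it from the bound. This requires some structure in the preferences. Fixed item prices achieve half of the optimum for fractionally subadditive buyers~\cite{FGL}, and Huang~\cite{Hua} showed that no supply improves this ratio, even for unit-demand buyers.

\paragraph{Online allocation of intervals.}
Im and Wang~\cite{IW} proved a lower bound of $\Omega(\log L/\log\log L)$ on the competitive ratio with unit supply. Chawla, Miller and Teng~\cite{CMT} matched it with bundle prices, and extended the lower bound to $\Omega(\log L/(B\log\log L))$ for supply $B$. That bound becomes trivial once $B$ exceeds $\log L$, which is the range that Lemma~\ref{lem:online} addresses. Grouping intervals by the smallest dyadic interval that contains them, as our ticket rule does, is a standard device in call admission~\cite{ABFR}.

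\paragraph{Loss networks.}
In telephone networks with alternative routing, a rerouted call uses more links than a direct one. Congestion can therefore sustain itself, and the classical remedy is to reserve capacity for direct calls~\cite{Kel}. Theorem~\ref{thm:fcfs} shows a similar effect. A truthful seller cannot use that remedy directly, because a displaced job can claim that its second choice was its first. Our ledgers distinguish the two kinds of job only after the sale.

\section{Proofs for Section~\ref{sec:local}}
\label{app:local}

\subsection{Negative association}

A finite family of random variables is \emph{negatively associated} if any two nondecreasing functions of disjoint subfamilies have nonpositive covariance. We use the following published facts.
\begin{enumerate}
\item[(N1)] Zero-one variables whose sum is always at most one are negatively associated. So is a union of independent negatively associated families~\cite{JP,DR}. Hence $\xi$ is negatively associated.
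\item[(N2)] Nonnegative nondecreasing functions $f_i$ of disjoint subfamilies of a negatively associated family satisfy $\E\prod_if_i\le\prod_i\E f_i$~\cite{JP}.
\item[(N3)] Let $\eta_1,\dots,\eta_n$ be bounded and negatively associated, and let $\eta_1^*,\dots,\eta_n^*$ be independent with the same marginals. Then for every nondecreasing convex $f$~\cite[Theorem 1]{Sha},
\[
\E f\Big(\max_{1\le m\le n}\sum_{a\le m}\eta_a\Big)\le\E f\Big(\max_{1\le m\le n}\sum_{a\le m}\eta_a^*\Big).
\]
\end{enumerate}

\subsection{The ticket rule: proof of Lemma~\ref{lem:tickets}}

For part (a), a slot $t$ lies in at most two trees and hence in at most $2k$ nodes. Each such node $u$ issues at most $(1+\gamma)\mu_u(t)+1$ ordinary tickets to requests containing $t$, and at most $r$ spare tickets. A node issues tickets only to requests that lie inside it, so no other node contributes. Summing over $u$ gives the bound. We prove part (b) in three steps, writing $x^+=\max(x,0)$.

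\subsubsection*{Step 1: Requests that get no ordinary ticket}

For a node $u$ define
\[
Z_u^{\rm left}=\max_{t\le c_u}\big(A_u(t)-(1+\gamma)\mu_u(t)\big)^+,\qquad
Z_u^{\rm right}=\max_{t\ge c_u}\big(A_u(t)-(1+\gamma)\mu_u(t)\big)^+,
\]
and let $Z_u$ be their sum. This is a nondecreasing function of those $\xi_{j,s}$ for which $I_{j,s}$ belongs to $u$.

We claim that at most $Z_u$ requests belonging to $u$ are refused an ordinary ticket. After all requests have been processed, call $t$ \emph{full} if it lies in at least $(1+\gamma)\mu_u(t)$ requests that belong to $u$ and hold ordinary tickets. A full slot $t$ lies in at most $A_u(t)-(1+\gamma)\mu_u(t)$ refused requests. Every refused request is an interval that contains $c_u$ and some full slot. It therefore contains the last full slot that is at most $c_u$, or the first full slot that is at least $c_u$. The claim follows.

\subsubsection*{Step 2: An exponential moment at one node}

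List the indicators $\xi_{j,s}$ whose blocks belong to $u$ in increasing order of left endpoint, as $\xi_1,\dots,\xi_n$. Put $\eta_a=\xi_a-(1+\gamma)\E\xi_a$. These variables are negatively associated. All the blocks contain $c_u$, so for $t\le c_u$ the quantity $A_u(t)-(1+\gamma)\mu_u(t)$ is the sum of a (possibly empty) prefix of $\eta_1,\dots,\eta_n$.

Since $e^\gamma\le1+\gamma+\gamma^2$,
\[
\E e^{\gamma\eta_a}\le\exp\big((e^\gamma-1-\gamma-\gamma^2)\,\E\xi_a\big)\le1 .
\]
For independent copies $\eta_a^*$, the sequence $\exp(\gamma\sum_{a\le m}\eta_a^*)$ is therefore a nonnegative supermartingale starting at $1$. By the maximal inequality, the partial sums ever reach $x>0$ with probability at most $e^{-\gamma x}$. Applying (N3) with $f(x)=e^{\gamma x^+/2}$ gives
\[
\E e^{\gamma Z_u^{\rm left}/2}\le1+\int_0^\infty\frac\gamma2\,e^{\gamma x/2}e^{-\gamma x}\,dx=2 .
\]
The same bound holds for $Z_u^{\rm right}$, by listing the blocks in decreasing order of right endpoint. By the Cauchy--Schwarz inequality, $\E e^{\gamma Z_u/4}\le2$.

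\subsubsection*{Step 3: Induction over the tree}

For a leaf $u$ let $O_u=(Z_u-r)^+$. For a node $u$ with children $u',u''$ let
\[
O_u=(Z_u+O_{u'}+O_{u''}-r)^+ .
\]
The first $r$ requests that look for a spare ticket at $u$ receive one. By Step 1 and induction, at most $O_u$ requests look for a spare ticket at $u$ and fail to find one. We may therefore take $Y_i$ to be $O_u$ for the root $u$ of $\mathcal T_i$.

The variable $O_u$ is a nondecreasing function of the indicators whose blocks belong to the subtree of $u$. So $Z_u$, $O_{u'}$ and $O_{u''}$ depend on disjoint subfamilies of $\xi$. By (N2) and induction from the leaves,
\[
\E e^{\gamma O_u/4}\le1+e^{-\gamma r/4}\;\E e^{\gamma Z_u/4}\;\E e^{\gamma O_{u'}/4}\;\E e^{\gamma O_{u''}/4}\le1+8e^{-9/4}\le2,
\]
where the last two expectations are absent at a leaf. Different trees also depend on disjoint subfamilies, so one more application of (N2) proves part (b). \qed

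\section{Proofs for Section~\ref{sec:global}}
\label{app:global}

\subsection{Paths of displaced jobs}

\begin{lemma}\label{lem:path}
Suppose that job $j$ requests $I$ and is served at a block $K\ne I$ that starts in $G_i$. Let $G_{i'}$ be any segment that meets $I$ and is hot when $j$ arrives. Then $\mathcal D$ contains a walk from $i'$ to $i$ in which every segment, except possibly the last, is hot when $j$ arrives.
\end{lemma}

\begin{proof}
Assume that $K$ starts to the right of $y_j$; the other case is symmetric. Put $K_0=K$, and as long as $K_a\ne I$ let $K_{a+1}$ be the left parent of $K_a$. Suppose that $K_a$ starts in $W_j$ and to the right of $y_j$. Since $I$ is a cheapest block in the window, $p(I)\le p(K_a)$. So the left parent of $K_a$ exists and starts at or after $y_j$. The sequence therefore stays in the window and ends at $K_m=I$ for some $m\ge1$.

Each of $K_1,\dots,K_m$ costs at most $p(K)$ and starts strictly closer to $y_j$ than $K$ does. It thus precedes $K$ on the list of $j$, so it was closed and meets a hot segment. Choose such a segment $i_a$ for each $K_a$ with $a\ge1$, taking $i_m=i'$. By the definition of $\mathcal D$, the sequence $i_m,\dots,i_1,i$ is a walk.
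\end{proof}

\subsection{Counting guests: proof of Lemma~\ref{lem:cluster}}

Fix a moment at which $i_0$ is hot. Let $S$ be the set of hot segments that have a path to $i_0$ through hot segments. This is a cluster at $i_0$.

For $i\in S$, let $F_i$ and $D_i$ be the numbers of guests and displacements recorded in the ledger of $G_i$. Exactly $R+F_i$ guests have been charged to $G_i$, and Lemma~\ref{lem:exchange} gives $D_i\le F_i+R/2$.

Consider a guest charged to some $i\in S$, and recall that hot segments stay hot.
\begin{itemize}
\item If the guest is ticketed, it was displaced. Its displacement was charged to a hot segment that meets its request. By Lemma~\ref{lem:path}, that segment is in $S$.
\item If the guest is unticketed and was served at its request, then the request starts in $G_i$.
\item If the guest is unticketed and was served elsewhere, then its request was closed and met a hot segment. By Lemma~\ref{lem:path} that segment is in $S$, so the request starts in $S^+$.
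\end{itemize}
Let $U$ be the number of unticketed requests made so far that start in $S^+$. Each job is a guest at most once, so
\[
\sum_{i\in S}(R+F_i)\le\sum_{i\in S}D_i+U\le\sum_{i\in S}\Big(F_i+\frac R2\Big)+U .
\]
Hence $U\ge R|S|/2$. \qed

\section{Proofs for Section~\ref{sec:lower}}
\label{app:lower}

We use the standard estimate $\binom{2n}{n}4^{-n}\ge1/(2\sqrt n)$ for $n\ge1$.

\subsection{Arbitrary online algorithms: proof of Lemma~\ref{lem:online}}

Let $B=hm$, and consider the binary tree of dyadic subintervals of $[1,2^h]$. Write $d(u)$ for the depth of node $u$. Each node $u$ other than the root has $2m$ potential jobs. Each of them needs exactly the interval $u$, has value $2^{-d(u)}$, and is realized with probability $1/2$. The welfare of an allocation is then the average load on the $2^h$ slots. Jobs arrive node by node, deepest level first and from left to right within a level.

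Let $A_u$ be the number of realized jobs at $u$. It is binomial with median $m$, so for every real $x$,
\begin{equation}\label{eq:mad}
\E|A_u-x|\ge\E|A_u-m|=m\binom{2m}m4^{-m}\ge\frac{\sqrt m}2 .
\end{equation}

\paragraph{The optimum.}
Go down the tree and accept as many jobs as fit at each node. A slot then has load $\min(B,N)$, where $N\sim\mathrm{Bin}(2B,1/2)$ is the number of realized jobs that contain it. Since $h\ge64$,
\[
B\ge\opt\ge B-\tfrac12\E|N-B|\ge B-\tfrac12\sqrt B\ge B-\frac{h\sqrt m}{16}.
\]

\paragraph{An online algorithm.}
Let $a_u\le A_u$ be the number of jobs accepted at $u$, with $a_u=A_u=0$ at the root. The welfare is $\alg=\sum_u2^{-d(u)}a_u$. Put $M_u=a_u$ at a leaf, and $M_u=a_u+\max(M_{u'},M_{u''})$ at a node with left child $u'$ and right child $u''$. At the root, $M_u$ is the maximum load, so it is at most $B$. Expanding the recursion with $\max(a,b)=\frac12(a+b)+\frac12|a-b|$ gives
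\begin{equation}\label{eq:gaps}
B-\alg\ge\sum_{u\text{ internal}}2^{-d(u)-1}|M_{u'}-M_{u''}| .
\end{equation}
We also have $\E\sum_u2^{-d(u)}A_u=hm=B$. Keeping only the rejections at right children,
\begin{equation}\label{eq:rejects}
B-\E\,\alg\ge\sum_{u\text{ internal}}2^{-d(u)-1}\,\E[A_{u''}-a_{u''}] .
\end{equation}
Fix an internal node $u$ and let $x=M_{u'}-(M_{u''}-a_{u''})$. This is determined by decisions made before any job of $u''$ arrives, so it is independent of $A_{u''}$. Moreover,
\[
|M_{u'}-M_{u''}|+(A_{u''}-a_{u''})=|x-a_{u''}|+|A_{u''}-a_{u''}|\ge|A_{u''}-x| .
\]
By \eqref{eq:mad}, the left side has expectation at least $\sqrt m/2$. The coefficients $2^{-d(u)-1}$ sum to $h/2$ over the internal nodes. Adding the expectation of \eqref{eq:gaps} to \eqref{eq:rejects} therefore gives $B-\E\,\alg\ge h\sqrt m/8$. Hence
\[
\opt-\E\,\alg\ge\frac{h\sqrt m}{16}=\frac B{16\sqrt m}\ge\frac{\opt}{16\sqrt m},
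\]
as required. \qed

\subsection{A single slot: proof of Lemma~\ref{lem:single}}

Let $B=\lfloor10^{-4}\ln(1/\eps)/\eps^2\rfloor$, where $\eps\le1/100$ is small enough that $\eps B>9$. There are $4B$ small jobs with distinct values in $[1,1+\eps]$, each realized with probability $1/2$. There is also one large job of value $B$, which is always realized. The realized small jobs arrive in uniformly random order, and the large job comes last. By Hoeffding's inequality, fewer than $B$ small jobs are realized with probability at most $e^{-B/2}$. Thus $\opt\ge2B-2$.

We can generate the arrivals by drawing a uniform permutation of all $4B$ small jobs and an independent $N\sim\mathrm{Bin}(4B,1/2)$, and keeping the first $N$ jobs. Imagine running the mechanism on the whole permutation. Let $U_n$ be the number of unsold units after $n$ jobs, and let $C_n$ be the event that the slot is closed for the next arrival. Both are independent of $N$. In the real process the welfare is at most $(2+\eps)B-U_N-B\cdot\mathbf 1[C_N]$.

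Suppose that the expected welfare is at least $(1-2\eps)\opt\ge2B-4\eps B-2$. Then
\begin{equation}\label{eq:loss}
\E U_N+B\Pr[C_N]\le5\eps B+2\le6\eps B .
\end{equation}
Since $U_n$ is nonincreasing and $\Pr[N\le2B]\ge1/2$, it follows that $\E U_{2B}\le12\eps B$.

Let $\pi$ be the probability that the job in a given position of the permutation has value strictly above the price. The price is fixed at the outset, so $\pi$ is the same for all positions. At most one small job has value equal to the price. Counting sales among the first $2B$ positions gives $2B\pi+1\ge B-12\eps B$, and so $\pi\ge1/3$.

Let $w=\lceil60\eps B\rceil$, so that $w\le61\eps B\le B$. The job in position $n+1$ buys with probability at least $\pi-\Pr[C_n]$. At most $U_{2B}$ units are sold after position $2B$, so
\begin{equation}\label{eq:closed}
\sum_{n=2B}^{2B+w-1}\Pr[C_n]\ge\frac w3-12\eps B\ge8\eps B .
\end{equation}
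For every $n$ in this range,
\[
\Pr[N=n]\ge\Pr[N=2B+w]=\Pr[N=2B]\prod_{a=1}^w\Big(1-\frac w{2B+a}\Big)\ge\frac{e^{-w^2/B}}{3\sqrt B}\ge\frac{\sqrt\eps}{3\sqrt B}>\frac1B .
\]
Here we used $1-z\ge e^{-2z}$ for $0\le z\le1/2$, then $w^2/B\le61^2\eps^2B\le\frac12\ln(1/\eps)$, and finally $\eps B>9$. With \eqref{eq:closed}, this gives $\Pr[C_N]=\sum_n\Pr[N=n]\Pr[C_n]>8\eps$, which contradicts \eqref{eq:loss}. \qed

\subsection{A cascade that never stops: proof of Theorem~\ref{thm:fcfs}}
\label{app:fcfs}

There are $H$ periods $n=0,\dots,H-1$, where $H$ will be large. The periods arrive in order. Period $n$ has the following jobs, which arrive in the order listed.
\begin{enumerate}
\item $B$ \emph{fixed} jobs of length $1$ and value $1$, which can use only slot $5n+1$. Of these, $B/4$ are always realized, and the others are realized with probability $1/10$.
\item $B/2$ \emph{long} jobs of length $2$ and value $1$, which can run within $[5n+1,5n+5]$.
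\item $B$ \emph{wall} jobs of length $1$ and value $2$, which can use only slot $5n+3$.
\item $1.9B$ \emph{flexible} jobs of length $1$ and value $1$, which can run within $[5n+4,5n+6]$.
\end{enumerate}
Jobs of the last three kinds are always realized.

\paragraph{The prices.}
In the linear program, assign every fixed job to its slot and every long job to $[5n+1,5n+2]$. Split the flexible jobs equally between $5n+4$ and $5n+5$, and assign each wall job to the extent $1-\eps$. This solution is optimal, since it serves all jobs of value $1$ and as many wall jobs as the constraints allow. Every slot other than the slots $5n+3$ has expected load at most $0.95B<(1-\eps)B$, and every wall job is assigned fractionally. By complementary slackness, the LP prices must be $2$ at the slots $5n+3$ and $0$ elsewhere. A long job can therefore afford only $[5n+1,5n+2]$ and $[5n+4,5n+5]$.

With the full capacities, the same placement serves all the jobs that are always realized. So $\opt\ge(0.25+0.5+2+1.9)BH=4.65BH$.

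\paragraph{The cascade.}
Call period $n$ \emph{blocked} if slot $5n+1$ is sold out before the long jobs of that period arrive. In a blocked period all the long jobs take $[5n+4,5n+5]$, leaving $B$ units in those two slots together. Slot $5n+6$ is still empty, so all the flexible jobs are served and at least $0.9B$ of them take that slot. At most $0.1B$ fixed jobs of period $n+1$ are then served, and they sell the slot out. So period $n+1$ is blocked as well, and its jobs contribute at most $(0.1+0.5+2+1.9)B=4.5B$ to the welfare.

A period is blocked whenever all its fixed jobs are realized, which happens independently in each period with probability $10^{-3B/4}$. The expected number of periods up to and including the first blocked one is thus at most $10^{3B/4}$. No period contributes more than $5.4B$. The expected welfare is therefore at most $4.5BH+5.4B\cdot10^{3B/4}$. Since $4.5/4.65<0.97$, this is at most $0.97\,\opt$ when $H$ is large enough. \qed

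\end{document}
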